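\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\FS}{\mathrm{FS}}

\title{A Short Proof of Exact Tightness for Single-Sample Max-Prob\\
Prophet Secretary and the Two-Sided Game of Googol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li recently proved that the \emph{Flip-Sign Block-Rank} algorithm wins every finite instance of the Two-Sided Game of Googol with probability strictly above the Campbell--Samuels constant $\gamma=0.5024\dots$. This determines the best guarantee of pairwise-comparison algorithms, both for that game and for Single-Sample Max-Prob Prophet Secretary. Li's proof passes to an infinite instance, builds two superharmonic potentials, and certifies $24$ base cases by computer.

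We give a shorter proof of the same theorem, for the same algorithm, that needs no computer. We scan the $2n$ numbers from the top and track the value function of the process in which all sides are flipped independently. This bounds the advantage over $\gamma$ from below by a positive constant plus one term per card. For all cards but one, the term is nonnegative by a pointwise inequality. For the remaining card, the equation that defines the thresholds does most of the work, and the numerical input is four thresholds to four decimal places and four elementary integrals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How often can a decision maker stop at the largest of $n$ independent values, given only one sample from each distribution? We consider this question in the two forms studied by Correa, Cristi, Epstein, and Soto~\cite{CCES20} and by Nuti and Vondr\'ak~\cite{NV23}.

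\paragraph{Single-Sample Max-Prob Prophet Secretary.}
For each $s\in\{1,\dots,n\}$, two values $X_s,Y_s$ are drawn from an unknown distribution $\mathcal D_s$, all $2n$ draws being independent. The algorithm is given $Y_1,\dots,Y_n$. It then sees the pairs $(s,X_s)$ in uniformly random order, and may stop only at the current one. It wins if it stops at a largest $X_s$. A \emph{pairwise-comparison} algorithm may use randomness, but accesses the values only by comparing them.

\paragraph{The Two-Sided Game of Googol and the Reduction.}
Here an instance $P_n$ consists of $n$ cards bearing $2n$ distinct numbers, one on each side. Independent fair coins decide which side of card $s$ is face up ($Y_s$) and which is face down ($X_s$). Play then proceeds as above.

A guarantee for this game transfers to the first problem. Break ties by giving each of the $2n$ draws an independent uniform key, and condition on the $n$ unordered pairs of keyed values. Since $X_s$ and $Y_s$ are exchangeable, what remains is an instance $P_n$, and a win on $P_n$ is a win in the original problem.

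\paragraph{Known Bounds.}
Correa et al.~\cite{CCES20} achieved $0.45292$, and Nuti and Vondr\'ak~\cite{NV23} achieved $0.5009$ with their \emph{Block-Rank} algorithm. The latter authors also deduced the following upper bound from work of Campbell and Samuels~\cite{CS81}: no pairwise-comparison algorithm guarantees more than $\gamma=0.5024\dots$ on all instances of the single-sample problem~\cite[Theorem~1]{NV23}. Li~\cite{Li26} closed the gap with a modification of Block-Rank (Definition~\ref{def:fs}) and a computer-assisted analysis.

\paragraph{Main Result.}
We reprove Li's theorem in full. Write $W_{\mathrm{ALG}}$ for the winning probability of an algorithm, and $\FS$ for Flip-Sign Block-Rank.

\begin{theorem}[Exact Tightness; Li~\cite{Li26}]
\label{thm:main}
For all $n\ge1$, we have $W_{\FS}(P_n)>\gamma$ for every instance $P_n$, and $W_{\FS}(\mathcal D_1,\dots,\mathcal D_n)>\gamma$ for all distributions $\mathcal D_1,\dots,\mathcal D_n$. Consequently, with suprema over pairwise-comparison algorithms,
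\[
\sup_{\mathrm{ALG}}\ \inf_{n,\,P_n}W_{\mathrm{ALG}}(P_n)
=\sup_{\mathrm{ALG}}\ \inf_{n,\,\mathcal D_1,\dots,\mathcal D_n}W_{\mathrm{ALG}}(\mathcal D_1,\dots,\mathcal D_n)=\gamma .
\]
\end{theorem}

\paragraph{Proof Overview.}
Reading the $2n$ numbers in decreasing order produces a lattice walk, which counts the face-down and face-up values read so far. The proof has three steps.
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
\item \emph{Rewards (Lemma~\ref{lem:reward}).} The winning probability is at least the expected sum of explicit rewards along the walk. This follows by conditioning on the best value that arrives before the maximum.
\item \emph{One term per card (Theorem~\ref{thm:telescope}).} For a walk with independent steps, the expected total reward is $\gamma$. Our walk differs from that one only at the lower side of each card. Telescoping the value function therefore leaves a sum of $n$ terms, and a boundary term that makes the final inequality strict.
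\item \emph{Signs (Section~\ref{sec:signs}).} The term of a card is nonnegative pointwise, unless that card is the first to be read completely. For the first card we group the term by threshold intervals, all but finitely many of which contribute nonnegatively by the definition of the thresholds.
\end{enumerate}

\paragraph{Relation to Earlier Proofs.}
The algorithm is Li's. So are the idea of charging each card at its lower side, the special role of the first card, and the bounds in Lemma~\ref{lem:c}(a,b). Lemma~\ref{lem:reward} is a variant of Li's bound for non-monotone thresholds, with a direct proof. The underlying Block-Rank formula, and the idea of accounting for pairs one at a time, come from~\cite{NV23}. Telescoping the value function of one process along another is a standard device; see, e.g.,~\cite{KL02}. What is new is its use here, together with the estimates of Section~\ref{sec:signs}. These replace the dummy cards, the limit and exchange of sums, both potentials, and the interval-arithmetic verification in~\cite{Li26}. The only results we quote are the upper bound above and the formula~\eqref{eq:gamma} for $\gamma$.

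\section{Preliminaries and the Algorithm}
\label{sec:prelim}

\subsection{The Campbell--Samuels Thresholds}

For $k\ge0$ and $l\ge1$, let
\[
a_{k,l}(t):=\binom{k+l}{l}\frac{(t/2)^l}{l},\qquad g_k(t):=\sum_{l\ge1}a_{k,l}(t).
\]
Put $c_0:=1$. For $k\ge1$, the increasing function $g_k$ has $g_k(0)=0$ and $g_k(1)>1$; let $c_k\in(0,1)$ solve $g_k(c_k)=1$. Write $\delta_k:=c_k-c_{k+1}$, which is positive because $g_{k+1}>g_k$. The Campbell--Samuels constant is
\begin{equation}
\label{eq:gamma}
\gamma=\sum_{k\ge0}2^{-k-1}\int_0^{c_k}\bigl(1-g_k(t)\bigr)\,dt .
\end{equation}
This is the expression in~\cite[Section~3]{NV23}, after summation by parts.

\begin{lemma}[Threshold Estimates]
\label{lem:c}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2.2em,itemsep=1pt]
\item $(k+1)c_k$ is nondecreasing for $k\ge1$. Equivalently, $\delta_k\le c_k/(k+2)$.
\item $(k+1)c_k<1.61$ for $k\ge1$.
\item $c_1,c_2,c_3,c_4$ are within $10^{-4}$ of $0.7156,\ 0.4964,\ 0.3796,\ 0.3073$, respectively.
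\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Bernoulli's inequality, $a_{k+1,l}(t)=(1+\frac{l}{k+1})\,a_{k,l}(t)\le a_{k,l}(\frac{k+2}{k+1}t)$. Hence $g_{k+1}(\frac{k+1}{k+2}c_k)\le1$.

(b) With $x=(k+1)t/2$ we have $a_{k,l}(t)\ge x^l/(l\cdot l!)$, and $x+\frac{x^2}4+\frac{x^3}{18}+\frac{x^4}{96}>1$ at $x=0.805$.

(c) Let $q=2/(2-t)$. Integrating $tg_k'(t)=q^{k+1}-1$ gives $g_k(t)=\ln q+\sum_{m=1}^k(q^m-1)/m$. At the four stated points this equals $1.00000$, $1.00006$, $0.99987$, $1.00012$, to five places. Since $g_k(t)/t$ is increasing, $|t-c_k|\le c_k|g_k(t)-1|$, and (b) finishes the proof.
\end{proof}

In particular, $c_k<1/2$ and $c_{k+1}\ge\frac34c_k$ for all $k\ge2$.

\subsection{Flip-Sign Block-Rank}

The algorithm draws $n$ independent uniform times in $[0,1]$ and assigns them to the arrivals in decreasing order. Thus the cards have independent uniform times, independent of the coins, and a \emph{larger} time means an \emph{earlier} arrival. A \emph{record} is a face-down value that exceeds all those that arrived before it.

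\begin{definition}[Flip-Sign Block-Rank~\cite{Li26}]
\label{def:fs}
Suppose exactly $j$ face-up values exceed $X_s$. The threshold of $X_s$ is $0.7c_j$ if $X_s<Y_s$ and $j\ge2$, and is $c_j$ otherwise. A record is \emph{activated} if its time is at most its threshold. The algorithm accepts the first activated record.
\end{definition}

\section{Reduction to One Inequality per Card}
\label{sec:reduction}

\subsection{A Lower Bound by Rewards}

Each card has a \emph{high} side and a \emph{low} side. A face-down value has \emph{state} $(i,j)$ if exactly $i$ face-down and $j$ face-up values exceed it. If it is a low side, then $j\ge1$. For $i\ge1$ put
\[
p(i,j):=\int_0^{c_j}\frac{t^i}{i}\,dt=\frac{c_j^{\,i+1}}{i(i+1)} .
\]
Define the basic reward $h$ and the bonus $b$ by
\[
h(i,j):=\begin{cases}c_j,&i=0,\\-p(i,j),&i\ge1,\end{cases}
\qquad
b(i,j):=\begin{cases}0,&j=1,\\-0.3\,c_j,&i=0,\ j\ge2,\\0.85\,(1-0.7^{i+1})\,p(i,j),&i\ge1,\ j\ge2.\end{cases}
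\]
The \emph{reward} of a face-down value in state $(i,j)$ is $h(i,j)$ if it is a high side, and $h(i,j)+b(i,j)$ if it is a low side. Face-up values have reward $0$.

\begin{lemma}[Reward Bound]
\label{lem:reward}
Given the coin flips, the algorithm wins with probability at least the sum of all rewards.
\end{lemma}

\begin{proof}
Let $Z_0>\dots>Z_{n-1}$ be the face-down values and $T_0,\dots,T_{n-1}$ their times. The reward of $Z_0$ equals its threshold, which is the probability that $Z_0$ is activated. Let $A$ be the event that some record is activated before $Z_0$ arrives. For $i\ge1$, let $E_i$ be the event that $Z_i$ is the largest value arriving before $Z_0$. The events $E_i$ cover $A$, so it suffices to show that $\Prob[A\cap E_i]$ is at most minus the reward of $Z_i$.

Let $(i,j)$ be the state of $Z_i$ and put $c=c_j$. Since $E_i=\{T_1,\dots,T_{i-1}<T_0<T_i\}$, we have $\Prob[E_i\mid T_i=t]=t^i/i$. On $E_i$, every record before $Z_0$ has threshold at most $c$ and time at least $T_i$. So $A\cap E_i$ forces $T_i\le c$, and $\Prob[A\cap E_i]\le p(i,j)$.

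It remains to improve this by $b(i,j)$ when $Z_i$ is a low side and $j\ge2$. Condition on $E_i$ and on $T_i=t\in(0.7c,c]$, so that $Z_i$ is not activated. Then $A$ requires that some values arrive before $Z_i$, and that the largest of them has time at most $c$. Given which values arrive before $Z_i$, that time is uniform on $(t,1]$. Hence $A$ has conditional probability at most $\frac{c-t}{1-t}\le2(c-t)$, and
\[
p(i,j)-\Prob[A\cap E_i]\ \ge\ \int_{0.7c}^{c}\frac{t^i}{i}\bigl(1-2(c-t)\bigr)\,dt\ \ge\ (1-0.3c)\int_{0.7c}^{c}\frac{t^i}{i}\,dt\ \ge\ b(i,j).
\]
The middle step is Chebyshev's integral inequality: both factors increase in $t$, and the second has mean $1-0.3c$. The last step uses $c<1/2$.
\end{proof}

\subsection{Telescoping the Value Function}

Consider the walk that moves from $(l,k)$ to $(l+1,k)$ or $(l,k+1)$ by a fair coin, and earns $h(l,k)$ for a move of the first kind. Its expected total reward from $(i,j)$ is
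\begin{equation}
\label{eq:V}
V(i,j):=\sum_{l\ge i,\ k\ge j}\binom{l+k-i-j}{l-i}\,2^{\,i+j-l-k-1}\,h(l,k).
\end{equation}
The series converges absolutely, because the weights sum to $1$ for each $l$, and $|h(l,k)|\le\frac1{l(l+1)}$ for $l\ge1$. Comparison with~\eqref{eq:gamma} gives $V(0,0)=\gamma$. Also $V(i,j)<0$ for $i\ge1$, and
\begin{equation}
\label{eq:rec}
2V(i,j)=h(i,j)+V(i+1,j)+V(i,j+1).
\end{equation}
Define
\[
D(i,j):=V(i,j+1)-V(i,j),\qquad \Delta(i,j):=b(i,j)-D(i,j)+D(i+1,j-1)\quad(j\ge1).
\]
For a card $s$, let $I_s$ and $J_s-1$ count the face-down and face-up values, respectively, that lie on \emph{other} cards and exceed the low side of $s$.

\begin{theorem}[One Term per Card]
\label{thm:telescope}
For every instance $P_n$,
\[
W_{\FS}(P_n)\ \ge\ \gamma-V(n,n)+\frac12\sum_{s=1}^n\E\,\Delta(I_s,J_s).
\]
\end{theorem}

\begin{proof}
Read the numbers in decreasing order. Let $R_v$ be the reward of the $v$-th number, and let $\sigma_v$ count the face-down and face-up values among the first $v$. Thus $\sigma_0=(0,0)$ and $\sigma_{2n}=(n,n)$. Put $\xi_v:=R_v+V(\sigma_v)-V(\sigma_{v-1})$. By Lemma~\ref{lem:reward},
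\[
W_{\FS}(P_n)\ \ge\ \sum_v\E R_v\ =\ \gamma-V(n,n)+\sum_v\E\,\xi_v .
\]
If the $v$-th number is a high side, its coin is independent of $\sigma_{v-1}$, so $\E\,\xi_v=0$ by~\eqref{eq:rec}.

Suppose it is the low side of card $s$. Condition on the other coins, which determine $(I_s,J_s)=(i,j)$. In either orientation of the card, $\sigma_v=(i+1,j)$. If the low side is face down, then $\sigma_{v-1}=(i,j)$, and~\eqref{eq:rec} gives
\[
\xi_v=h(i,j)+b(i,j)+V(i+1,j)-V(i,j)=b(i,j)-D(i,j).
\]
If it is face up, then $\sigma_{v-1}=(i+1,j-1)$ and $\xi_v=D(i+1,j-1)$. The average is $\frac12\Delta(i,j)$.
\end{proof}

\section{Proof That Every Card Contributes Nonnegatively}
\label{sec:signs}

Call the card with the largest low side the \emph{first card}, and the others \emph{later cards}. Both sides of the first card exceed the low side of any later card $s$, so $I_s\ge1$ and $J_s\ge2$ always hold for such a card.

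Taking differences in $j$ shows that~\eqref{eq:V} and~\eqref{eq:rec} remain valid with $V$ replaced by $D$ and $h$ replaced by
\[
f(l,k):=h(l,k+1)-h(l,k)=\begin{cases}-\delta_k,&l=0,\\[2pt] \int_{c_{k+1}}^{c_k}(t^l/l)\,dt,&l\ge1.\end{cases}
\]
In particular, $D(i,j)\ge0$ for $i\ge1$.

\subsection{Later Cards}

\begin{proposition}
\label{prop:later}
$\Delta(i,j)\ge0$ for all $i\ge1$ and $j\ge2$.
\end{proposition}

\begin{proof}
For $t\le1/2$ and $u\ge0$,
\[
\sum_{m\ge0}\binom{m+u}{m}2^{-m-u-1}\,\frac{t^{i+m}}{i+m}\ \le\ \frac{t^i}{i}\,(2-t)^{-u-1}\ \le\ \frac23\cdot\frac{t^i}{i}.
\]
Integrating over $[c_{j+u+1},c_{j+u}]$ and summing over $u$ gives $D(i,j)\le\frac23p(i,j)$ for all $i\ge1$, $j\ge2$. The recursion for $D$ gives
\[
2D(i,j)=f(i,j)+D(i+1,j)+D(i,j+1),\qquad 2D(i+1,j-1)\ge D(i+1,j).
\]
Subtract, and use $f(i,j)=p(i,j)-p(i,j+1)$ and $c_{j+1}\ge\frac34c_j$:
\[
D(i,j)-D(i+1,j-1)\ \le\ \tfrac12f(i,j)+\tfrac13p(i,j+1)\ \le\ \Bigl(\tfrac12-\tfrac16\bigl(\tfrac34\bigr)^{i+1}\Bigr)p(i,j).
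\]
This is at most $b(i,j)$. For $i=1$ the comparison is $\frac{13}{32}<0.85\cdot0.51$, and for $i\ge2$ it follows from $\frac12<0.85\cdot0.657$.
\end{proof}

\subsection{The First Card}

Let $s$ be the first card, and let $N$ be the number of other cards whose high side exceeds the low side of $s$. Then $I_s\sim\mathrm{Bin}(N,1/2)$ and $J_s=N+1-I_s$. Hence $2^N\E\,\Delta(I_s,J_s)$ equals
\begin{gather*}
F_N:=\sum_{m=0}^N\binom Nm b(m,N+1-m)+S_N,\qquad\text{where}\\
S_N:=\sum_{m=0}^{N+1}\left[\binom N{m-1}-\binom Nm\right]D(m,N+1-m).
\end{gather*}
Insert the series for $D$. By Vandermonde's identity, for $l+k>N$ the coefficient of $f(l,k)$ is $2^{N-l-k}\bigl[\binom{l+k-1}{l-1}-\binom{l+k-1}{l}\bigr]$. That is,
\begin{equation}
\label{eq:S}
S_N=\sum_{l+k>N}2^{N-l-k}\,\frac{l-k}{l+k}\binom{l+k}{l}f(l,k).
\end{equation}
Grouping by $k$ gives $S_N=\sum_{k\ge0}S_{N,k}$, with
\begin{equation}
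\label{eq:block}
S_{N,k}:=2^{N-k}\int_{c_{k+1}}^{c_k}\Biggl(\1[k>N]+\sum_{l\ge1,\ l+k>N}\frac{l-k}{l+k}\,a_{k,l}(t)\Biggr)dt .
\end{equation}

\begin{lemma}[Bounds for the Groups]
\label{lem:blocks}
Let $m:=N+1-k$.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em,itemsep=1pt]
\item If $k>N$ or $k\le m$, then $S_{N,k}\ge0$.
\item If $k=N\ge1$, then $S_{N,k}\ge-\frac{N-1}{N+1}\,\delta_N$.
\item If $2\le m\le k$, then $S_{N,k}\ge-\frac34\cdot\frac{k-m}{k}\binom Nm f(m,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$ we have $\sum_la_{k,l}(t)=g_k(t)\le1$ on the interval of integration. This proves (a) for $k>N$. For $k\le N$, the sum in~\eqref{eq:block} runs over $l\ge m$, where $\frac{l-k}{l+k}\ge\frac{m-k}{N+1}$. This proves the rest of (a), and also (b).

In (c) we may assume $k>m$, so $k\ge3$. Since $(k+1)t/2<1$,
\[
\frac{a_{k,l+1}(t)}{a_{k,l}(t)}=\frac{(k+1)t}{2}\Bigl(1+\frac l{k+1}\Bigr)\frac{l}{(l+1)^2}\ \le\ \frac{l(l+4)}{4(l+1)^2}\ \le\ \frac13,
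\]
the last step being $(l-2)^2\ge0$. So $\sum_{l\ge m}a_{k,l}\le\frac32a_{k,m}$. Finally, $2^{N-k}\int_{c_{k+1}}^{c_k}a_{k,m}=\frac12\binom{N+1}{m}f(m,k)$ and $\binom{N+1}m=\frac{N+1}{k}\binom Nm$.
\end{proof}

\begin{proposition}
\label{prop:first}
$F_N\ge0$ for every $N\ge0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $N\le2$.} For $N\le1$, every $S_{N,k}$ is nonnegative by Lemma~\ref{lem:blocks}(a). In particular $F_0=S_0\ge0$.

For $N=1$, Table~\ref{tab:one} bounds the groups $k=0,1,2,3$. The integrands for $k=0,1$ are exact, and for $k=2,3$ we have dropped the nonnegative terms with $l\ge k$. Thus $S_1>0.149$, and $F_1=S_1-0.3c_2>0$ because $c_2<0.4965$.

\begin{table}[ht]
\centering
\caption{Lower bounds on $S_{1,k}$, with $x=t/2$. Each integrand is nonnegative on $[c_{k+1},c_k]$, and by Lemma~\ref{lem:c}(c) that interval contains the listed range.}
\label{tab:one}
\medskip
\small
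\begin{tabular}{cllll}
\toprule
$k$ & integrand & antiderivative in $t$ & range of $t$ & integral\\
\midrule
$0$ & $-2\ln(1-x)-2x$ & $4(1-x)\ln(1-x)+4x-2x^2$ & $[0.7157,\,1]$ & $>0.0761$\\
$1$ & $x/(1-x)+\ln(1-x)$ & $-4x-2(2-x)\ln(1-x)$ & $[0.4965,\,0.7155]$ & $>0.0165$\\
$2$ & $(1-x)/2$ & $x-x^2/2$ & $[0.3797,\,0.4963]$ & $>0.0455$\\
$3$ & $(1-2x-x^2)/4$ & $(x-x^2-x^3/3)/2$ & $[0.3074,\,0.3795]$ & $>0.0112$\\
\bottomrule
\end{tabular}
\end{table}

For $N=2$, formula~\eqref{eq:S} gives $S_2=2S_1-f(2,0)-\delta_2>0.298-0.11-0.12>0.06$. The bonuses add up to $-0.3c_3+0.4335\,c_2^2>-0.02$, so $F_2>0$.

\medskip
\emph{Case 2: $N\ge3$.} For $2\le m\le N-1$ and $k=N+1-m$, we pair the group $S_{N,k}$ with the bonus $\binom Nm b(m,k)$. Since $c_{k+1}\ge\frac34c_k$, we have $f(m,k)\le(1-0.7^{m+1})\,p(m,k)$, and so $\frac34f(m,k)\le b(m,k)$. By Lemma~\ref{lem:blocks}(a,c), each pair has a nonnegative sum.

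For $m=2$ there is a surplus. Lemma~\ref{lem:c}(a) and Bernoulli's inequality give $f(2,k)\le\frac3{k+2}p(2,k)$. Also $\frac{k-2}{k(k+2)}\le\frac1{11}$, because $k^2-9k+22>0$. As $0.85\cdot0.657-\frac94\cdot\frac1{11}>0.35$, this pair has sum at least $0.35\binom N2p(2,N-1)$.

Of the remaining groups, we bound $S_{N,N}$ by Lemma~\ref{lem:blocks}(b), keep the first term of $S_{N,0}$, and drop the rest by Lemma~\ref{lem:blocks}(a). With $z:=N+1\ge4$, this gives
\[
F_N\ \ge\ -\Bigl[0.3c_{N+1}+\Bigl(1-\frac2z\Bigr)\delta_N\Bigr]+N\,b(1,N)+0.35\binom N2p(2,N-1)+\frac12f(N+1,0).
\]
Lemma~\ref{lem:c} yields $1.5<zc_N<1.61$, $(Nc_{N-1})^3\ge(3c_2)^3>3.3$, and $c_1^5<0.2$. Hence the four terms satisfy
\begin{align*}
0.3c_{N+1}+\Bigl(1-\frac2z\Bigr)\delta_N&=0.3c_N+\Bigl(0.7-\frac2z\Bigr)\delta_N\le\Bigl(0.3+\frac{0.7-2/z}{z+1}\Bigr)c_N,\\
N\,b(1,N)&=0.21675\,Nc_N^2\ge0.325\Bigl(1-\frac1z\Bigr)c_N,\\
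0.35\binom N2p(2,N-1)&\ge\frac{0.35\cdot3.3}{12z}\Bigl(1-\frac1{N^2}\Bigr)\ge\frac{0.0855}{z}\ge0.053\,c_N,\\
\frac12f(N+1,0)&=\frac{1-c_1^{z+1}}{2z(z+1)}\ge\frac{0.4}{z(z+1)}\ge\frac{0.248}{z+1}\,c_N .
\end{align*}
Combining them,
\[
\frac{F_N}{c_N}\ \ge\ 0.078+\frac{1.675}{z}-\frac{2.452}{z+1}\ =\ \frac{0.078z^2-0.699z+1.675}{z(z+1)}\ >\ 0,
\]
since the quadratic has negative discriminant: $0.699^2<0.49<4\cdot0.078\cdot1.675$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:later} and~\ref{prop:first}, each of the $n$ expectations in Theorem~\ref{thm:telescope} is nonnegative. Hence $W_{\FS}(P_n)\ge\gamma-V(n,n)>\gamma$. Averaging over $P_n$, as in Section~\ref{sec:intro}, gives the same bound for any $\mathcal D_1,\dots,\mathcal D_n$. So both suprema are at least $\gamma$. The second is at most $\gamma$ by~\cite[Theorem~1]{NV23}, and the first is at most the second by the reduction.
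\end{proof}

\section{Concluding Remarks}

Since $V(n,n)\le\frac12h(n,n)$, the proof gives the explicit margin $W_{\FS}(P_n)-\gamma\ge c_n^{\,n+1}/(2n(n+1))$ for every $n$-card instance. The instance enters only through two facts: each later card lies below a complete card, and the first card is described by the single integer $N$. The argument does not address whether algorithms that use the magnitudes of the values can do better in the single-sample problem, a question raised in~\cite{Li26}.

\begin{thebibliography}{9}

\bibitem{CS81}
G.~Campbell and S.~M.~Samuels.
\newblock Choosing the best of the current crop.
\newblock \emph{Advances in Applied Probability}, 13(3):510--532, 1981.

\bibitem{CCES20}
J.~R.~Correa, A.~Cristi, B.~Epstein, and J.~A.~Soto.
\newblock The two-sided game of googol and sample-based prophet inequalities.
\newblock In \emph{Proc.\ SODA}, pages 2066--2081, 2020.

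\bibitem{KL02}
S.~Kakade and J.~Langford.
\newblock Approximately optimal approximate reinforcement learning.
\newblock In \emph{Proc.\ ICML}, pages 267--274, 2002.

\bibitem{Li26}
D.~Li.
\newblock Exact tightness for single-sample max-prob prophet secretary and the two-sided game of Googol.
\newblock arXiv:2611.40588, 2026.

\bibitem{NV23}
P.~Nuti and J.~Vondr\'ak.
\newblock Secretary problems: The power of a single sample.
\newblock In \emph{Proc.\ SODA}, pages 2015--2029, 2023. arXiv:2208.09159.

\end{thebibliography}
\end{document}
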